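\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{On twisted group C$^*$-algebras beyond the FC-hypercentral case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Kleppner's condition characterizes both simplicity and uniqueness of the trace for the reduced twisted group C$^*$-algebras of a discrete group $G$, as soon as $G$ is C$^*$-simple modulo its FC-hypercenter. For virtually polycyclic groups and finitely generated metabelian groups, we show that each of the two properties holds precisely when Kleppner's condition is satisfied and the cocycle does not come from a proper quotient. We then answer two questions of B\'edos and Omland in the negative. There is a polycyclic group, not FC-hypercentral, for which Kleppner's condition can be met and is always sufficient. There is also a finitely generated solvable group with a simple twisted group C$^*$-algebra that has uncountably many extreme traces.
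\end{abstract}

\section{Introduction}

Let $G$ be a discrete group and let $\sigma\in Z^2(G,\T)$ be a normalized two-cocycle. We adopt the terminology of E.~B\'edos and T.~Omland \cite{BO1}. Thus the pair $(G,\sigma)$ is \emph{C$^*$-simple} if $C^*_r(G,\sigma)$ is simple, and it has the \emph{unique trace property} if this algebra has only one tracial state. Either property forces \emph{Kleppner's condition} \cite{Kle}: apart from $\{e\}$, no conjugacy class is both finite and $\sigma$-regular. The groups for which Kleppner's condition implies both properties, whatever the cocycle, form the class $\K$. Its amenable members form the class $\K^{am}$.

\medskip Every group $G$ has a smallest normal subgroup with ICC quotient, its FC-hypercenter $FCH(G)$, and we write $ICC(G)=G/FCH(G)$. The main theorem of \cite{BO1}, which extends work of J.~Packer \cite{Pa}, says that $G\in\K$ when $G$ is FC-hypercentral, that is, when $ICC(G)$ is trivial. At the other extreme, R.~Bryder and M.~Kennedy \cite{BK} showed that C$^*$-simple groups lie in $\K$. The two results were combined in \cite{BO2} to prove that Kleppner's condition gives the unique trace property whenever $ICC(G)$ has trivial amenable radical. Simplicity was left open. It is conjectured in \cite{BO1} to hold when $ICC(G)$ lies in a certain class $\mathcal P$ of groups of Powers type.

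\medskip We begin by proving that \emph{$G$ belongs to $\K$ whenever $ICC(G)$ is C$^*$-simple} (cf.\ Theorem~\ref{main}). This contains the two extreme cases and the conjecture, and no weaker assumption on $ICC(G)$ alone is sufficient. The proof also answers \cite[Question~4.4]{BO1} positively.

\medskip Next we turn to groups for which Kleppner's condition need not be sufficient. Let $G$ be virtually polycyclic, or finitely generated metabelian, or a finitely generated virtually solvable subgroup of $GL_n(\C)$. We show that \emph{C$^*$-simplicity and the unique trace property are equivalent, and hold exactly when Kleppner's condition is satisfied and $[\sigma]$ is not inflated from a proper quotient of $G$} (cf.\ Theorem~\ref{solv} and Corollary~\ref{poly}). Among finitely generated groups, the main theorem of \cite{BO1} covers only the virtually nilpotent ones. Some semidirect products, wreath products and Baumslag--Solitar groups were treated in \cite{PR,BO2}.

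\medskip These results suggest two general statements, and we show that both are false. The first is a converse of Theorem~\ref{main}. For amenable groups it would say that $\K^{am}$ consists of the FC-hypercentral groups, which is \cite[Question~3.8]{BO1}. We exhibit \emph{a polycyclic group in $\K$ that is not FC-hypercentral}, and which does carry cocycles satisfying Kleppner's condition (cf.\ Theorem~\ref{notFCH}).

The second statement is that C$^*$-simplicity of $(G,\sigma)$ implies the unique trace property. For $\sigma=1$ this is a theorem of Breuillard, Kalantar, Kennedy and Ozawa \cite{BKKO}, and the twisted case is raised in \cite[Section~2.3 and Question~2.2]{BO2}. We construct \emph{simple twisted group C$^*$-algebras with more than one tracial state}, first for a metabelian group and then for a finitely generated solvable group of derived length three (cf.\ Theorem~\ref{traces}). Hence neither ``finitely generated'' nor ``metabelian'' can be relaxed in this way in the criterion above.

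\medskip We do not obtain a criterion valid for all pairs $(G,\sigma)$. Nor do we settle the recent conjecture of Omland \cite{Om} that Kleppner's condition implies selflessness for countably infinite FC-hypercentral groups. We do extend his result on finitely generated virtually nilpotent groups to virtually polycyclic groups (cf.\ Corollary~\ref{selfless}).

\section{Preliminaries}

\subsection{On twisted group \texorpdfstring{C$^*$}{C*}-algebras}

We write $A=C^*_r(G,\sigma)$. This algebra is generated by the unitaries $u_g$ on $\ell^2(G)$ given by $u_g\delta_h=\sigma(g,h)\delta_{gh}$, which satisfy $u_gu_h=\sigma(g,h)u_{gh}$. Its canonical tracial state $\tau$ is faithful and vanishes on $u_g$ for $g\neq e$. The group
\[
\wt G=\{\zeta u_g\mid \zeta\in\T,\ g\in G\}
\]
is a central extension of $G$ by $\T$. The preimage in $\wt G$ of a subgroup $N$ of $G$ is denoted by $\wt N$.

The formula $\gamma_g(a)=u_gau_g^*$ defines an action of $G$ on $A$, and $\gamma_g(u_h)\in\T\,u_{ghg^{-1}}$. An element $h$ is \emph{$\sigma$-regular} if $\gamma_g(u_h)=u_h$ for all $g$ commuting with $h$. This depends only on the conjugacy class of $h$.

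For a subgroup $N$, let $A_N$ be the C$^*$-subalgebra generated by $\wt N$. There is a conditional expectation $E_N\colon A\to A_N$ which annihilates $u_g$ for $g\notin N$. When $N$ is normal, $A_N$ is $G$-invariant and $E_N$ is equivariant. These facts, and the necessity of Kleppner's condition, can be found in \cite[Sections~2 and~3.1]{BO2}.

\medskip We will use the following consequence of \cite[Corollaries~1.2 and~1.4]{BK} and \cite{BKKO}, see \cite[Proposition~3.1]{BO2}. The trivial group is regarded as C$^*$-simple.

\begin{theorem}[Bryder--Kennedy]\label{BK}
Let $H$ be a normal subgroup of $G$ with $G/H$ C$^*$-simple.
\begin{itemize}\itemsep0pt
\item[a)] If $\{0\}$ is the only proper $G$-invariant ideal of $A_H$, then $A$ is simple.
\item[b)] If $\tau$ restricts to the only $G$-invariant tracial state of $A_H$, then $\tau$ is the only tracial state of $A$.
\end{itemize}
\end{theorem}

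\subsection{On the FC-hypercenter}

Let $FC(G)$ be the normal subgroup formed by the elements with finite conjugacy class, so that $G$ is ICC when $FC(G)=\{e\}$. Put $F_0=\{e\}$ and $F_{\alpha+1}/F_\alpha=FC(G/F_\alpha)$, and take unions at limit ordinals. Then $FCH(G)=\bigcup_\alpha F_\alpha$ is the smallest normal subgroup with ICC quotient \cite[Proposition~2.5]{BO1}.

In particular, suppose that $N_0\supset N_1\supset\dots\supset N_n=\{e\}$ are normal in $G$ and that each $N_j/N_{j+1}$ is centralized by a subgroup of finite index in $G$. Then $N_0\subset FCH(G)$.

\subsection{On split normal subgroups}

We call a normal subgroup $N$ of $G$ \emph{$\sigma$-split} if it is the image of a normal subgroup $\Lambda$ of $\wt G$ with $\Lambda\cap\T=\{1\}$. A cocycle is \emph{inflated from $G/N$} if it has the form $(g,h)\mapsto\omega(gN,hN)$ with $\omega\in Z^2(G/N,\T)$.

\begin{lemma}\label{split}
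Let $N$ be a normal subgroup of $G$.
\begin{itemize}\itemsep0pt
\item[a)] $N$ is $\sigma$-split if and only if $\sigma$ is cohomologous to a cocycle inflated from $G/N$.
\item[b)] If $N$ is nontrivial, amenable and $\sigma$-split, then $(G,\sigma)$ is not C$^*$-simple and does not have the unique trace property.
\end{itemize}
\end{lemma}

\begin{proof}
$a)$ Given $\Lambda$, the group $\wt G/\Lambda$ is a central extension of $G/N$ by $\T$. Choose a normalized section $c\colon G/N\to\wt G/\Lambda$, with cocycle $\omega$. For each $g$ there is a unique $b(g)\in\T$ such that $b(g)u_g$ maps to $c(gN)$, and these unitaries multiply according to the inflation of $\omega$. Conversely, if unitaries $b(g)u_g$ multiply according to an inflated cocycle, then $\Lambda=\{b(n)u_n\mid n\in N\}$ is a normal subgroup of $\wt G$ which meets $\T$ trivially.

$b)$ The unitaries in $\Lambda$ identify $A_N$ with $C^*_r(N)$. By amenability, $A_N$ has a character $\chi$ equal to $1$ on $\Lambda$, and $\chi$ is $G$-invariant because $\Lambda$ is normal. The state $\chi\circ E_N$ is therefore $G$-invariant, hence tracial. It vanishes on $(1-v)^*(1-v)$ for all $v\in\Lambda$, so it is not faithful. Both assertions follow.
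\end{proof}

\section{On groups that are \texorpdfstring{C$^*$}{C*}-simple modulo the FC-hypercenter}

The goal of this section is the following extension of \cite[Theorem~3.1]{BO1}.

\begin{theorem}\label{main}
Suppose that $ICC(G)$ is C$^*$-simple. For every $\sigma\in Z^2(G,\T)$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] Kleppner's condition holds for $(G,\sigma)$;
\item[(ii)] $C^*_r(G,\sigma)$ is simple;
\item[(iii)] $C^*_r(G,\sigma)$ has a unique tracial state.
\end{itemize}
In other words, $G\in\K$.
\end{theorem}

Until the proof of the theorem, $G$ is arbitrary. It acts on the state space of $A$ by $g\cdot\varphi=\varphi\circ\gamma_g^{-1}$. A set of states will be called \emph{irreducible} if it is minimal among the nonempty, weak$^*$-closed, convex, $G$-invariant sets. By Zorn's lemma, every set with these four properties contains an irreducible one. We say that a set $K$ of states \emph{vanishes on} a subset $S$ of $G$ if $\varphi(u_g)=0$ for all $\varphi\in K$ and $g\in S\setminus\{e\}$.

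The idea is to replace the traces in the argument of \cite{Pa,BO1} by irreducible sets of states. Convex sets of states are used to study C$^*$-simplicity in \cite{Haa,Ken}, and a related induction along the FC-central series, for pseudo-expectations of crossed products, appears in \cite[Section~5]{GU}. Our first lemma is a form of a lemma of Carey and Moran \cite[Lemma~4.1]{CM}, see also \cite[Lemma~2.1]{BO1}.

\begin{lemma}\label{bessel}
If a state $\varphi$ vanishes on a subgroup $N$, then $\sum_{k\in hN}|\varphi(u_k)|^2\leq1$ for every $h\in G$.
\end{lemma}

\begin{proof}
Let $(\pi,\xi)$ be the GNS representation of $\varphi$. For distinct $k,l\in hN$ we have $l^{-1}k\in N\setminus\{e\}$, so $\varphi(u_l^*u_k)=0$. The vectors $\pi(u_k)\xi$, $k\in hN$, are thus orthonormal. Apply Bessel's inequality to $\xi$.
\end{proof}

\begin{lemma}\label{class}
Let $K$ be irreducible, and let $S$ be a conjugacy class which is infinite or not $\sigma$-regular. If
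\[
q(\varphi)=\sum_{k\in S}|\varphi(u_k)|^2
\]
is finite for some $\varphi\in K$, then $K$ vanishes on $S$.
\end{lemma}

\begin{proof}
The function $q\colon K\to[0,\infty]$ is convex, lower semicontinuous and $G$-invariant. The set where it attains its minimum is therefore nonempty, closed, convex and invariant, so it is all of $K$. Hence $q$ is a finite constant. By the parallelogram law, the vector $(\varphi(u_k))_{k\in S}\in\ell^2(S)$ does not depend on $\varphi\in K$. Since $K$ is invariant, this gives
\[
\varphi(\gamma_g(u_k))=\varphi(u_k)\qquad(\varphi\in K,\ g\in G,\ k\in S).
\]
So $|\varphi(u_k)|$ is constant on $S$, and must be zero if $S$ is infinite. If $S$ is not $\sigma$-regular, then for each $k\in S$ there is $g$ with $\gamma_g(u_k)=\zeta u_k$ and $\zeta\neq1$, and again $\varphi(u_k)=0$.
\end{proof}

\begin{proposition}\label{spread}
Assume Kleppner's condition. If an irreducible set $K$ vanishes on a normal subgroup $N$, then it vanishes on the preimage of $FCH(G/N)$ in $G$. In particular, every irreducible set vanishes on $FCH(G)$.
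\end{proposition}

\begin{proof}
By Zorn's lemma, there is a normal subgroup $M\supset N$ which is maximal among those on which $K$ vanishes. Let $h\neq e$ be such that $hM\in FC(G/M)$. The conjugacy class $S$ of $h$ lies in finitely many cosets of $M$, so the function $q$ is finite by Lemma~\ref{bessel}. Kleppner's condition says that $S$ is infinite or not $\sigma$-regular. By Lemma~\ref{class}, $K$ vanishes on $S$.

Thus $K$ vanishes on the preimage of $FC(G/M)$. By maximality, $G/M$ is ICC, and so $M/N$ contains $FCH(G/N)$.
\end{proof}

\begin{proposition}\label{finish}
Let $H$ be a normal subgroup on which every irreducible set vanishes. Then $A_H$ has no nonzero proper $G$-invariant ideal, and its only $G$-invariant state is the restriction of $\tau$. If moreover $G/H$ is C$^*$-simple, then $A$ is simple and has a unique tracial state.
\end{proposition}

\begin{proof}
By assumption, every nonempty closed convex invariant set of states of $A$ contains a state that agrees with $\tau$ on $A_H$.

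Let $J$ be a proper invariant ideal of $A_H$. The states of $A$ that annihilate $J$ form such a set, since states of $A_H$ extend to $A$. Hence $\tau(J)=\{0\}$, and $J=\{0\}$ by faithfulness. Similarly, the extensions to $A$ of an invariant state $\omega$ of $A_H$ form such a set, so $\omega$ is the restriction of $\tau$. The last assertion now follows from Theorem~\ref{BK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each of $(ii)$ and $(iii)$ implies $(i)$ for any group. If $(i)$ holds, Proposition~\ref{spread} shows that Proposition~\ref{finish} applies to $H=FCH(G)$, which gives $(ii)$ and $(iii)$.
\end{proof}

The same two propositions answer \cite[Question~4.4]{BO1}, with no assumption on the group.

\begin{corollary}
If $(G,\sigma)$ satisfies Kleppner's condition, then $\{0\}$ is the only proper $G$-invariant ideal of $A_{FCH(G)}$.
\end{corollary}

An ICC group $Q$ that is not C$^*$-simple lies outside $\K$, as the trivial cocycle shows. So, for an ICC group $Q$, the groups $G$ with $ICC(G)\simeq Q$ all belong to $\K$ if and only if $Q$ is C$^*$-simple.

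\section{On polycyclic groups, metabelian groups and related groups}

We now allow a second obstruction, the one given by Lemma~\ref{split}. Theorem~\ref{main} is the case $F=\{e\}$ of the next result.

\begin{theorem}\label{solv}
Let $F$ be a normal subgroup of $G$ which is abelian or torsion-free nilpotent. Let $Z$ be the center of $F$, and let $C$ be the centralizer of $Z$ in $G$. Suppose that $ICC(G/F)$ is C$^*$-simple and that $G/C$ is finitely generated and virtually nilpotent. For every $\sigma\in Z^2(G,\T)$, the following are equivalent:
\begin{itemize}\itemsep0pt
\item[(i)] Kleppner's condition holds, and $Z$ contains no nontrivial $\sigma$-split normal subgroup of $G$;
\item[(ii)] $C^*_r(G,\sigma)$ is simple;
\item[(iii)] $C^*_r(G,\sigma)$ has a unique tracial state.
\end{itemize}
\end{theorem}

We need a special case of the Artin--Rees property for group rings of nilpotent groups, see \cite[Chapter~11]{Pas}. We include the short proof.

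\begin{lemma}\label{AR}
Let $P$ be a finitely generated nilpotent group and $I$ the augmentation ideal of $\Z P$. Let $M$ be a finitely generated $\Z P$-module and $D$ a submodule on which $P$ acts trivially. Then $I^nM\cap D=0$ for some $n\geq1$.
\end{lemma}

\begin{proof}
The ring $\Z P$ is Noetherian \cite{Hall}. After dividing by a submodule that is maximal among those meeting $D$ trivially, we may assume that every nonzero submodule meets $D$ nontrivially. We show that $I^nM=0$ for some $n$, by induction on the length of a central series of $P$ with cyclic factors. For trivial $P$ this is clear.

Let $t$ generate the first nontrivial term of the series. Then $\theta=t-1$ is an endomorphism of the Noetherian module $M$, so $\ker\theta^k\cap\theta^kM=0$ for some $k\geq1$. As $D\subset\ker\theta$, we get $\theta^k=0$. The induction hypothesis applies to the $\Z[P/\langle t\rangle]$-module $\ker\theta$, and gives $I^m\ker\theta=0$ for some $m$. Since $\theta^j$ embeds $\ker\theta^{j+1}/\ker\theta^j$ into $\ker\theta$, it follows that $I^{mk}M=0$.
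\end{proof}

\begin{proof}[Proof of Theorem~\ref{solv}]
Each of $(ii)$ and $(iii)$ implies $(i)$, by Lemma~\ref{split}~b) and the necessity of Kleppner's condition. Assume $(i)$ and let $K$ be an irreducible set of states. By Propositions~\ref{spread} and~\ref{finish}, it is enough to prove that $K$ vanishes on $F$. Put
\[
R=\{r\in Z\mid \gamma_c(u_r)=u_r\text{ for all }c\in C\}.
\]
Then $\wt R$ is the centralizer of $\wt C$ in $\wt Z$. It is a normal subgroup of $\wt G$, and it is abelian because $Z\subset C$.

\medskip\noindent\emph{Step 1: $K$ vanishes on $Z\setminus R$.}
For $c\in C$, the automorphism $\gamma_c$ multiplies each $u_r$, $r\in Z$, by a scalar. So these automorphisms commute with one another on $A_Z$. By the Markov--Kakutani theorem, some $\varphi\in K$ has a $C$-invariant restriction to $A_Z$. The set of such $\varphi$ is closed and convex, and it is $G$-invariant since $C$ and $Z$ are normal. Hence it equals $K$, and the claim follows from the definition of $R$.

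\medskip\noindent\emph{Step 2: $K$ vanishes on $R$.}
Conjugation makes $\wt R$ a module over $G/C$, which acts trivially on the submodule $\T$. Let $P$ be a nilpotent normal subgroup of finite index in $G/C$, and let $I$ be the augmentation ideal of $\Z P$. Given $r\in R$, let $M$ be the $G/C$-submodule generated by $u_r$. It is finitely generated over $\Z P$. Since $P$ is normal, each $I^jM$ is a normal subgroup of $\wt G$. Denote its image in $G$ by $N_j$, for $j\geq 0$.

Lemma~\ref{AR}, with $D=M\cap\T$, gives $n$ such that $I^nM$ meets $\T$ trivially. So $N_n$ is $\sigma$-split, and $N_n=\{e\}$ by $(i)$. The preimage of $P$ has finite index in $G$ and centralizes each $N_j/N_{j+1}$. Therefore $r\in N_0\subset FCH(G)$, and Proposition~\ref{spread} applies.

\medskip\noindent\emph{Step 3: $K$ vanishes on $F$.}
If $F$ is abelian, we are done. Let $F$ be torsion-free nilpotent, with upper central series $Z=Z_1\subset Z_2\subset\cdots$. As $F$ is amenable and normal, the $F$-fixed points of $K$ form a nonempty closed convex $G$-invariant set. So every $\varphi\in K$ is $F$-invariant.

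Suppose that $K$ vanishes on $Z_j$, where $j\geq1$, and let $h\in Z_{j+1}\setminus Z_j$. Roots are unique in $F$, so if $h$ commutes with a nonzero power of $f\in F$, then it commutes with $f$. As $h\notin Z$, the $F$-conjugacy class of $h$ is therefore infinite. This class lies in $hZ_j$, and $k\mapsto|\varphi(u_k)|$ is constant on it for each $\varphi\in K$. Lemma~\ref{bessel} gives $\varphi(u_h)=0$. We conclude by induction on $j$.
\end{proof}

\begin{corollary}\label{poly}
Suppose that $G$ has a normal subgroup $F$, abelian or torsion-free nilpotent, such that $G/F$ is finitely generated and virtually nilpotent. Then C$^*$-simplicity of $(G,\sigma)$ and the unique trace property are each equivalent to the following condition:
\begin{itemize}
\item[$(*)$] Kleppner's condition holds, and $\sigma$ is not cohomologous to a cocycle inflated from $G/N$ for any normal subgroup $N\neq\{e\}$.
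\end{itemize}
This applies to all virtually polycyclic groups, all finitely generated metabelian groups, and all finitely generated virtually solvable subgroups of $GL_n(\C)$.
\end{corollary}

\begin{proof}
The group $ICC(G/F)$ is trivial and $G/C$ is a quotient of $G/F$. So $(*)$ is sufficient by Theorem~\ref{solv} and Lemma~\ref{split}~a). It is necessary by Lemma~\ref{split}, since $G$ is amenable.

For metabelian $G$, take $F=[G,G]$. In the other two cases, classical theorems of Mal'cev (see \cite[Chapter~3]{LR}) give a normal subgroup $G_0$ of finite index such that $F=[G_0,G_0]$ is torsion-free nilpotent.
\end{proof}

Twisted group C$^*$-algebras of virtually polycyclic groups have finite nuclear dimension \cite[Theorem~A]{EW}. For a countably infinite amenable group, $C^*_r(G,\sigma)$ is selfless if and only if it has a unique tracial state and finite nuclear dimension \cite[Proposition~2.3]{Om}. Hence we obtain:

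\begin{corollary}\label{selfless}
If $G$ is infinite and virtually polycyclic, then $C^*_r(G,\sigma)$ is selfless if and only if $(*)$ holds.
\end{corollary}

\section{On the class \texorpdfstring{$\K^{am}$}{Kam}}

A group may lie in $\K$ simply because no cocycle satisfies Kleppner's condition. This happens for $\Z/2\Z\times Q$ with $Q$ perfect. Indeed, if $z$ is the generator of the first factor, then $g\mapsto\gamma_g(u_z)u_z^*$ is a character which is trivial on both factors, so $z$ is always $\sigma$-regular. The next result shows that the answer to \cite[Question~3.8]{BO1} is negative even when such examples are excluded.

\begin{theorem}\label{notFCH}
There is a torsion-free polycyclic group $G$, not FC-hypercentral, which belongs to $\K$ and admits a cocycle satisfying Kleppner's condition.
\end{theorem}

Let $V=\Z^2$, with basis $e_1,e_2$ and the form $\langle x,y\rangle=x_1y_2-x_2y_1$. The matrix $\alpha=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ preserves this form. Let $F$ be the set $V\times V\times\Z$ with the product
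\[
(x,y,a)(x',y',a')=(x+x',\,y+y',\,a+a'+\langle x,x'\rangle).
\]
This is a torsion-free nilpotent group with center $Z=0\times V\times\Z$. With $z=(0,0,1)$, the commutator of the two elements above is $z^{2\langle x,x'\rangle}$. We define $G=F\rtimes\langle t\rangle$, where $t$ has infinite order and
\[
t(x,y,a)t^{-1}=(\alpha x,\,\alpha(x+y),\,a).
\]
Then $z$ is central in $G$, and $t$ acts on $F/\langle z\rangle=V\times V$ by $S(x,y)=(\alpha x,\alpha(x+y))$. No eigenvalue of $S$ is a root of unity, so $G/\langle z\rangle$ is ICC. Hence $FCH(G)=FC(G)=\langle z\rangle$. We also note that $S-1$ is invertible over $\Z$, because $\det(\alpha-1)=-1$.

\begin{lemma}\label{exists}
Some $\sigma\in Z^2(G,\T)$ satisfies Kleppner's condition.
\end{lemma}

\begin{proof}
Give $V\times V\times\Z\times\Z$ the product
\begin{multline*}
(x,y,a,b)(x',y',a',b')\\
=\big(x+x',\,y+y',\,a+a'+\langle x,x'\rangle,\,b+b'+\langle x,y'\rangle+\langle y,x'\rangle\big).
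\end{multline*}
Applying $S$ to both arguments adds $2\langle x,x'\rangle$ to $\langle x,y'\rangle+\langle y,x'\rangle$. It follows that
\[
(x,y,a,b)\mapsto(\alpha x,\,\alpha(x+y),\,a,\,b+2a)
\]
is an automorphism. The associated semidirect product by $\Z$ is a central extension of $G$ by the infinite cyclic group generated by $w=(0,0,0,1)$. In it, lifts of $t$ and $z^k$ have commutator $w^{2k}$. Let $\sigma$ be a normalized cocycle of this extension, composed with a character that sends $w$ to an element $\zeta\in\T$ of infinite order. Then $\gamma_t(u_{z^k})=\zeta^{2k}u_{z^k}$, so $z^k$ is not $\sigma$-regular for $k\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{notFCH}]
It remains to prove that $G\in\K$. Let $\sigma$ be any cocycle satisfying Kleppner's condition. By Theorem~\ref{solv}, it suffices to derive a contradiction from the existence of a nontrivial $\sigma$-split normal subgroup $N\subset Z$. Let $\Lambda$ be a normal subgroup of $\wt G$ as in the definition.

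If $n\in N$ commutes with $g\in G$, then the commutator of $u_n$ and $u_g$ lies in $\Lambda\cap\T=\{1\}$. Thus $\wt N$ centralizes $\wt F$, and every element of $N$ is $\sigma$-regular. By Kleppner's condition, $N$ is not contained in $\langle z\rangle$. So it contains some $(0,y,a)$ with $y\neq0$, and then also the commutator $(0,(\alpha-1)y,0)\neq e$. Since $\alpha$ has no rational eigenvalue, $N$ contains $0\times mV\times0$ for some $m\geq1$.

The character $g\mapsto\gamma_g(u_z)u_z^*$ of $G$ is trivial on $[G,G]\langle z\rangle$, which equals $F$ because $S-1$ is onto. So the preimage $D$ of $\langle z\rangle$ is central in $\wt F$. Taking commutators in $\wt F$ therefore induces an alternating bihomomorphism
\[
\beta\colon(V\times V)\times(V\times V)\to D,\qquad\text{with}\quad\beta(Sv,Sv')=\gamma_t\big(\beta(v,v')\big).
\]
By the previous paragraph, $\beta(v,v')=1$ whenever $v$ or $v'$ lies in $0\times mV$. For $v_i=(me_i,0)$ we have $Sv_i=(m\alpha e_i,m\alpha e_i)$, and hence
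\[
\gamma_t\big(\beta(v_1,v_2)\big)=\beta\big((m\alpha e_1,0),(m\alpha e_2,0)\big)=\beta(v_1,v_2)^{\det\alpha}=\beta(v_1,v_2).
\]
But $\beta(v_1,v_2)$ is a scalar multiple of $u_{z^{2m^2}}$. This unitary thus commutes with $u_t$ as well as with $\wt F$. So $z^{2m^2}$ is $\sigma$-regular, contradicting Kleppner's condition.
\end{proof}

For this group the amenable radical is strictly larger than the FC-hypercenter. So the example also shows that equality of these two subgroups is not necessary for Kleppner's condition to imply the unique trace property, a question raised in the introduction of \cite{BO2}.

\section{On \texorpdfstring{C$^*$}{C*}-simple pairs with many traces}

Our last theorem shows that the implication $(ii)\Rightarrow(iii)$ in Theorems~\ref{main} and~\ref{solv} fails for general groups, even solvable ones.

\begin{theorem}\label{traces}
\leavevmode
\begin{itemize}
\item[a)] There are a countable metabelian group $G$ of exponent four and a cocycle $\sigma\colon G\times G\to\{\pm1\}$ such that $C^*_r(G,\sigma)$ is simple and has more than one tracial state.
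\item[b)] There are a three-generated solvable group $G$ of derived length three and a cocycle $\sigma\colon G\times G\to\{\pm1\}$ such that $C^*_r(G,\sigma)$ is simple and has uncountably many extreme tracial states.
\end{itemize}
\end{theorem}

Crossed products by affine actions are a familiar source of twisted group C$^*$-algebras, see \cite{Pa,PR}. We record the version that we need. Here $\F_2$ is the field with two elements.

\begin{lemma}\label{affine}
Let a countable group $L$ act transitively on a set $J$, and let $\Omega$ be a nonempty closed $L$-invariant affine subspace of $\F_2^J$. Then
\[
C(\Omega)\rtimes_rL\simeq C^*_r(W\rtimes L,\sigma),
\]
where $W$ is a cyclic $\F_2L$-module and $\sigma$ takes values in $\{\pm1\}$.
\end{lemma}

\begin{proof}
Let $W_1$ be the space of functions $\Omega\to\F_2$ spanned by the constants and the coordinate functions. Let $W$ be its quotient by the constants, which is a cyclic module by transitivity. Fix $\omega_0\in\Omega$, and represent each element of $W$ by the function $w\in W_1$ in its class with $w(\omega_0)=0$. Let $v_l$, $l\in L$, be the canonical unitaries of the crossed product, and put $U_{(w,l)}=(-1)^wv_l$. Then $U_gU_h=\sigma(g,h)U_{gh}$ for $g,h\in W\rtimes L$, where
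\[
\sigma\big((w,l),(w',l')\big)=(-1)^{w'(l^{-1}\omega_0)}.
\]
The $U_g$ generate the crossed product, by the Stone--Weierstrass theorem. The set $\Omega$ is a coset of a compact group, and its Haar measure $m$ has full support. So if $E$ is the canonical expectation onto $C(\Omega)$, then $m\circ E$ is a faithful state. It vanishes on $U_g$ for $g\neq e$, since a nonconstant affine function takes each value with probability $1/2$. Its GNS representation is therefore faithful and sends $U_g$ to $u_g$.
\end{proof}

We thus look for a minimal affine system with several invariant measures. Without the affine structure, such systems are classically built from blocks that contain every pattern but are strongly biased \cite{Ox}. The next lemma provides an affine space of such blocks, by the degree argument behind the Chevalley--Warning theorem.

\begin{lemma}\label{blocks}
Let a finite $2$-group $Y$ act affinely on a finite affine space $X$ over $\F_2$ of positive dimension, and let $\varepsilon>0$. There are a group $B=\F_2^d$ and an affine subspace $X'$ of the space of maps $B\to X$ such that:
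\begin{itemize}\itemsep0pt
\item[a)] $X'$ is invariant under translations of $B$ and under the pointwise action of $Y$;
\item[b)] every $f\in X'$ is surjective;
\item[c)] for each $x\in X$ there is $f_x\in X'$ with $f_x(0)=x$ and $|f_x^{-1}(x)|\geq(1-\varepsilon)|B|$.
\end{itemize}
\end{lemma}

\begin{proof}
A linear action of a finite $2$-group over $\F_2$ is unitriangular in some basis. So we may identify $X$ with $\F_2^m$ in such a way that, for all $y\in Y$ and all $i$, the difference $(yx)_i-x_i$ is an affine function of $x_1,\dots,x_{i-1}$.

Choose integers $1\leq d_1<\dots<d_m$ with $\sum_i2^{-d_i}\leq\varepsilon$, and let $d=\sum_id_i$. Partition the coordinates of $B=\F_2^d$ into sets of sizes $d_1,\dots,d_m$, and let $p_i$ be the product of the coordinates in the $i$-th set. Every function $B\to\F_2$ is given by a unique multilinear polynomial. Its degree is defined accordingly, with $\deg0=-\infty$. Put
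\[
X'=\{(f_1,\dots,f_m)\colon B\to\F_2^m\mid\deg(f_i-p_i)<d_i\text{ for all }i\}.
\]

A translation changes $f_i$ by a function of degree less than $d_i$. An element of $Y$ changes $f_i$ by an affine function of $f_1,\dots,f_{i-1}$, which also has degree less than $d_i$. This proves $a)$.

For $f\in X'$ and $x\in\F_2^m$, the indicator function of $f^{-1}(x)$ is $\prod_i(f_i+x_i+1)$. This is the sum of $p_1\cdots p_m$, which has degree $d$, and terms of lower degree. So it is not zero, which proves $b)$.

For $c)$, take $f_x=x+(p_1,\dots,p_m)$, and note that $p_i$ is nonzero on a proportion $2^{-d_i}$ of $B$.
\end{proof}

\begin{proposition}\label{subshift}
There are a countable abelian group $Y$ of exponent two and a closed translation-invariant affine subspace $X\subset\F_2^Y$ on which $Y$ acts freely and minimally, with two distinct invariant probability measures $\mu_0$ and $\mu_1$.
\end{proposition}

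\begin{proof}
We construct finite groups $Y_n$ and translation-invariant affine subspaces $X_n\subset\F_2^{Y_n}$, starting from $Y_0=0$ and $X_0=\F_2$. Given $Y_n$ and $X_n$, let $B_n$ and $X_{n+1}$ be provided by Lemma~\ref{blocks} with $\varepsilon=2^{-n-3}$, and put $Y_{n+1}=Y_n\oplus B_n$. We identify a map $f\colon B_n\to\F_2^{Y_n}$ with the function $y+b\mapsto f(b)(y)$ on $Y_{n+1}$. By $a)$, the space $X_{n+1}$ is invariant under $Y_{n+1}$. Restriction to $Y_n$ is the map $f\mapsto f(0)$, which sends $X_{n+1}$ onto $X_n$. Let
\[
Y=\bigcup_nY_n,\qquad X=\{\xi\in\F_2^Y\mid\xi|_{Y_n}\in X_n\text{ for all }n\}.
\]
Then $X$ is a nonempty closed invariant affine subspace. For $\xi\in X$, part $b)$ says that the translates of $\xi$ by $B_n$, restricted to $Y_n$, run through all of $X_n$. So every orbit is dense.

For $i\in\F_2=X_0$, part $c)$ allows us to define $\xi^i\in X$ by $\xi^i(0)=i$ and $\xi^i|_{Y_{n+1}}=f_x$, where $x=\xi^i|_{Y_n}$. The proportion of $Y_n$ on which $\xi^i$ takes the value $i$ is at least $\prod_{k\geq0}(1-2^{-k-3})\geq3/4$. Let $\mu_i$ be a weak$^*$ cluster point of the measures $|Y_n|^{-1}\sum_{y\in Y_n}\delta_{y\xi^i}$. It is $Y$-invariant, and it gives mass at least $3/4$ to the clopen set $\{\xi\mid\xi(0)=i\}$. Hence $\mu_0\neq\mu_1$.

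Finally, the kernel of the action consists of the common periods of the functions in $X$. We may therefore replace $Y$ by its quotient by this kernel. A faithful minimal action of an abelian group is free, since the fixed set of each element is closed and invariant.
\end{proof}

To obtain a finitely generated group, we place all the elements of $Y$ along a single sequence, in the spirit of the embedding theorem of B.~H. and H.~Neumann \cite{NN}.

\begin{proof}[Proof of Theorem~\ref{traces}]
We use two facts about an action of $L$ on a compact space $\Omega$. If it is minimal and topologically free, then $C(\Omega)\rtimes_rL$ is simple \cite{AS}. Also, each invariant probability measure $\mu$ extends to the tracial state $\mu\circ E$. Let $X$, $Y$, $\mu_0$, $\mu_1$ be as in Proposition~\ref{subshift}.

\medskip $a)$ Apply Lemma~\ref{affine} with $L=J=Y$ and $\Omega=X$. The resulting algebra is simple and has the distinct tracial states $\mu_0\circ E$ and $\mu_1\circ E$. Both $W$ and $Y$ are abelian of exponent two, so $G=W\rtimes Y$ is metabelian of exponent dividing four. It is not abelian, by Theorem~\ref{main}, so its exponent is four.

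\medskip $b)$ Choose a sequence $a\in Y^\Z$ in which every finite word over the countable alphabet $Y$ occurs. Let $L$ be the subgroup of $Y^\Z\rtimes\Z$ generated by $a$ and the shift $t$. It is metabelian, and it acts on $J=Y\times\Z$ by
\[
a(y,k)=(y+a_k,k),\qquad t(y,k)=(y,k+1).
\]
The affine subspace $\Omega=X^\Z$ of $\F_2^J$ is invariant, with $Y^\Z$ acting coordinatewise. The conjugates $t^kat^{-k}$ are the shifts of $a$, and they are dense in $Y^\Z$ for the product of the discrete topologies. It follows that $L$ is transitive on $J$. Since $Y$ acts minimally on $X$, it also follows that $L$ acts minimally on $\Omega$.

A nontrivial element of $L\cap Y^\Z$ has no fixed point in $\Omega$, because $Y$ acts freely on $X$. Any other nontrivial element has the form $bt^k$ with $b\in Y^\Z$ and $k\neq0$. Its fixed points $(\xi_j)_j$ satisfy $\xi_j=b_j\xi_{j-k}$ for all $j$. As $X$ has more than one point, every nonempty open set contains a point that violates one of these equations. So the action is topologically free, and $C(\Omega)\rtimes_rL$ is simple.

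For $p\in[0,1]$, let $\nu_p$ be the product measure on $X^\Z$ whose factors all equal $(1-p)\mu_0+p\mu_1$. These measures are pairwise distinct and $L$-invariant, and they are ergodic already for $t$. The tracial states that restrict to $\nu_p$ therefore form a nonempty closed face of the tracial state space. By the Krein--Milman theorem, this face contains an extreme tracial state. Thus there are uncountably many extreme tracial states.

By Lemma~\ref{affine}, the algebra is $C^*_r(G,\sigma)$ for $G=W\rtimes L$. This group is generated by $a$, $t$ and a generator of the module $W$, and it has derived length at most three. It is not metabelian, by Corollary~\ref{poly}.
\end{proof}

In both examples $F=W$ is an abelian normal subgroup. The quotient $G/F$ is abelian in the first and two-generated metabelian in the second. So in Corollary~\ref{poly}, neither the finite generation nor the virtual nilpotency of $G/F$ can be dropped. We end with a case that our methods leave open.

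\begin{question}
Let $G$ be a finitely generated linear group. Does C$^*$-simplicity of $(G,\sigma)$ imply the unique trace property?
\end{question}

\end{document}
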